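# A short proof of an optimal separator theorem for comparable convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, McCarty and Norin proved that thin intersection graphs of pairwise comparable convex bodies in $\mathbb R^d$ have strong coloring numbers $O(r^d)$. They deduced that these graphs have balanced separators of size $O(n^{1-1/(2d+4)})$. We give short, self-contained proofs of both theorems. Our separator proof is direct and gives the optimal bound $O(n^{1-1/d})$. We choose one norm in which every body is either small or locally large, and cut along at most $7^d$ spheres of that norm.

## 1. Introduction

A *body* is a compact convex subset of $\mathbb R^d$ with non-empty interior. For bodies $K,L$ and a real $s\ge1$, write $K\sqsubseteq_s L$ if every $x\in L$ lies in a translate $K'$ of $K$ with
$$\operatorname{vol}(K'\cap L)\ge \operatorname{vol}(K)/s .$$
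The bodies are *comparable* if $K\sqsubseteq_s L$ or $L\sqsubseteq_s K$. Every body is comparable with itself.

For a real $c\ge 1$, a family of bodies $K_1,\dots,K_n$ is *$(c,\sqsubseteq_s)$-tame* if its members are pairwise comparable and no point lies in more than $c$ of them. Its *intersection graph* $G$ has vertices $1,\dots,n$, with distinct $i,j$ adjacent when $K_i\cap K_j\ne\emptyset$. A *balanced separator* is a set $X$ of vertices such that every component of $G-X$ has at most $2n/3$ vertices.

Given a linear order $\prec$ on the vertices, a vertex $u\preceq v$ is *$r$-reachable* from $v$ if some path of length at most $r$ joins them and has all its internal vertices after $v$. The *strong coloring number* $\operatorname{col}_{\prec,r}(G)$ is the maximum number of vertices $r$-reachable from a single vertex.

Throughout, put
$$\eta=\frac1{2^{d+2}\,d\cdot d!\,s},\qquad \varepsilon=\eta^2 .$$

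**Theorem A.** *The intersection graph $G$ of a $(c,\sqsubseteq_s)$-tame family of $n\ge1$ bodies in $\mathbb R^d$ has a set $X$ of vertices with*
$$|X|\le d\,(21/\varepsilon)^d\,c^{1/d}\,n^{1-1/d}$$
*such that every component of $G-X$ has at most $n/2$ vertices.*

**Theorem B.** *In the same setting, let $\prec$ order the vertices by non-increasing volume. Then $\operatorname{col}_{\prec,r}(G)\le c\,(2/\varepsilon^2)^d\,r^d$ for every positive integer $r$.*

Theorem A implies the separator theorem of Dvořák, McCarty and Norin [3, Theorem 2]. Theorem B is their coloring theorem [3, Theorem 4].

### Previous results

The separator bound in [3] is $O_{c,s,d}(n^{1-1/(2d+4)})$. Its proof has three stages.

1. It relates several notions of comparability, using a result of Chakerian and Stein [1] on smallest enclosing parallelepipeds.
2. It bounds the strong coloring numbers by a volume count.
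3. It passes from coloring numbers to shallow minors, and from shallow minors to separators. This stage quotes results that rest on the theorem of Plotkin, Rao and Smith [8].

Dvořák, Gonçalves, Lahiri, Tan and Ueckerdt [2] found a more direct route for comparable axis-parallel boxes, and more generally for sets with suitable axis-parallel box envelopes. They prove fractional treewidth-fragility by constructing a random deletion set and a tree decomposition of what remains. This gives separators of size $O(n^{1-1/(d+1)})$. Dvořák, Pekárek, Ueckerdt and Yuditsky [4] give a short version of the volume count for comparable boxes, homothets of a symmetric body, and ball-like bodies.

The bound $O(c^{1/d}n^{1-1/d})$ for balls is due to Miller, Teng, Thurston and Vavasis [7]. Smith and Wormald [9] and Har-Peled [6] gave simple proofs of such results: take a smallest ball or box containing a fixed fraction of the objects, and cut along a suitable enlargement of it. Fox and Tidor [5] recently refined this method for fat convex bodies. These results do not cover tame families. Indeed, [3] gives a tame class of graphs that has no thin representation by convex bodies of bounded aspect ratio in any fixed dimension.

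### What is new

We show that the simple argument for balls works for every tame family once the norm is chosen correctly. The new step is Lemma 4, which finds the norm by interpolating linearly between the difference bodies $K_i-K_i$.

The resulting proof of Theorem A uses no coloring numbers, shallow minors, tree decompositions or earlier separator theorems. It needs only elementary convexity, volume, and the intermediate value theorem. To my knowledge, the exponent $1-1/d$ is also new, even for comparable boxes. The dependence on both $c$ and $n$ is optimal (Section 5).

The volume count behind Theorem B is that of [3]. There our contribution is to replace the geometric preparation by Lemmas 1 and 2.

## 2. Small and large bodies

Sums and differences of sets are Minkowski sums and differences. A body $D$ is *symmetric* if $D=-D$. It is then the unit ball of a norm, which we call the *$D$-norm*. For every body $K$, the set $K-K$ is a symmetric body. We will use the following immediate fact:
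$$\text{if } 0\in E \text{ and } K \text{ contains a translate of } E, \text{ then } E\subseteq K-K. \tag{1}$$

**Definition.** Let $D$ be a symmetric body or $\{0\}$. A body $K$ is

- *$D$-small* if $\varepsilon(K-K)\subseteq D$;
- *$D$-large* if, for every $x\in K$, the set $K\cap(x+D)$ contains a translate of $\varepsilon D$.

For a symmetric body $D$, being $D$-small means having diameter at most $1/\varepsilon$ in the $D$-norm. Every body is $\{0\}$-large.

The first lemma uses the classical device of a largest inscribed simplex.

**Lemma 1.** *If $A\subseteq B$ are bodies and $\operatorname{vol}B\le s\operatorname{vol}A$, then $A$ contains a translate of $\eta(B-B)$.*

*Proof.* The statement is affinely invariant, so assume that a simplex of maximum volume in $A$ has vertices $0,e_1,\dots,e_d$. Replacing $e_i$ by a point $y$ gives a simplex of volume $|y_i|/d!$.

For $y\in A$, maximality gives $|y_i|\le1$. Hence $\operatorname{vol}A\le2^d$ and $\operatorname{vol}B\le 2^ds$. For $y\in B$, the new simplex lies in $B$, so $|y_i|\le M:=2^d\,d!\,s$. Thus $\eta(B-B)$ lies in an axis-parallel cube of side $4M\eta=1/d$. Finally, the original simplex contains $[0,1/d]^d$. ∎

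**Lemma 2.** *If $K$ and $L$ are comparable and $\operatorname{vol}K\le\operatorname{vol}L$, then $L$ is $(K-K)$-large and $K$ is $(L-L)$-small.*

*Proof.* By (1), the second assertion follows from the first. Put $D=K-K$ and let $x\in L$.

Suppose $K\sqsubseteq_s L$, and take a translate $K'\ni x$ as in the definition. Lemma 1, applied to $K'\cap L\subseteq K'$, shows that $K'\cap L$ contains a translate of $\eta D\supseteq\varepsilon D$. This suffices, since $K'\subseteq x+D$.

Suppose instead that $L\sqsubseteq_s K$. Then some translate $L'$ of $L$ satisfies
$$s\operatorname{vol}(K\cap L')\ge\operatorname{vol}L\ge\operatorname{vol}K .$$
So Lemma 1 applies to both $K\cap L'\subseteq K$ and $K\cap L'\subseteq L'$. The first application shows that $L$ contains a translate of $\eta D$. The second, together with (1), gives $\eta(L-L)\subseteq D$. Therefore $x+\eta(L-x)$ contains a translate of $\eta^2D$ and lies in $x+D$. It also lies in $L$, by convexity. ∎

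From now on, fix a $(c,\sqsubseteq_s)$-tame family, numbered so that $\operatorname{vol}K_1\le\dots\le\operatorname{vol}K_n$. Put $D_i=K_i-K_i$. By Lemma 2,
$$K_j \text{ is } D_i\text{-small if } j\le i,\qquad K_j\text{ is } D_i\text{-large if } j\ge i. \tag{2}$$

**Lemma 3.** *Let $D$ be a symmetric body and $S$ a compact set. The number of $D$-large members of the family that meet $S$ is at most*
$$c\,\varepsilon^{-d}\operatorname{vol}(S+D)/\operatorname{vol}D.$$

*Proof.* Each such member meets $S+D$ in a set of volume at least $\varepsilon^d\operatorname{vol}D$. No point lies in more than $c$ of these sets. ∎

## 3. Coloring numbers

*Proof of Theorem B.* Number the vertices in the reverse of the order $\prec$. Fix a vertex $i$ and a point $z\in K_i$, and let $j$ be $r$-reachable from $i$. Then $j\ge i$, so $K_j$ is $D_i$-large by (2).

The path from $i$ to $j$ has at most $r$ vertices other than $j$, all numbered at most $i$. By (2), their bodies have diameter at most $1/\varepsilon$ in the $D_i$-norm. Hence $K_j$ meets $S=z+(r/\varepsilon)D_i$. By Lemma 3, the number of such $j$ is at most
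$$c\,\varepsilon^{-d}(r/\varepsilon+1)^d\le c\,(2/\varepsilon^2)^d r^d. \qquad ∎$$

## 4. Separators

By (2), each $D_i$ divides the family into small and large bodies. We need such a division at a prescribed scale, but consecutive bodies $D_i$ and $D_{i+1}$ may differ enormously in size and shape. We can fill the gaps because both smallness and largeness are preserved under convex combinations of unit balls.

**Lemma 4.** *For every $R>0$ there is a symmetric body $D$ such that*

1. *every $K_j$ is $D$-small or $D$-large;*
2. *in the $D$-norm, the least radius of a closed ball containing at least $n/2$ of the bodies $K_j$ is exactly $3R$.*

*Proof.* Extend the sequence $D_1,\dots,D_n$ by $D_0=\{0\}$ and $D_i=iD_n$ for integers $i>n$. For an integer $i\ge0$ and $\tau\in[0,1]$, define
$$D_{i+\tau}=(1-\tau)D_i+\tau D_{i+1}.$$
Then $D_t$ is a symmetric body for every real $t=i+\tau>0$.

*Every such $D_t$ has property 1.* If $j\le i$, then (2) gives
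$$\varepsilon(K_j-K_j)\subseteq D_i\cap D_{i+1}\subseteq D_t,$$
so $K_j$ is $D_t$-small. If $j\ge i+1$, then $K_j$ is both $D_i$-large and $D_{i+1}$-large. So for each $x\in K_j$ there are points $p,q$ with
$$p+\varepsilon D_i\subseteq K_j\cap(x+D_i),\qquad q+\varepsilon D_{i+1}\subseteq K_j\cap(x+D_{i+1}).$$
Add these inclusions with weights $1-\tau$ and $\tau$. Since $K_j$ is convex,
$$(1-\tau)p+\tau q+\varepsilon D_t\subseteq K_j\cap(x+D_t).$$
Thus $K_j$ is $D_t$-large.

*Some $D_t$ has property 2.* Let $\rho(t)$ be the least radius of a closed ball of the $D_t$-norm containing at least $n/2$ of the bodies. The minimum exists by compactness. It is positive because the ball must contain a whole body.

The support function of $D_t$ is positive on unit vectors and interpolates linearly between those of $D_i$ and $D_{i+1}$. Hence, given $t>0$ and $\lambda>1$, we have $\lambda^{-1}D_t\subseteq D_u\subseteq\lambda D_t$ for all $u$ near $t$. For these $u$ we get $\lambda^{-1}\rho(t)\le\rho(u)\le\lambda\rho(t)$, so $\rho$ is continuous.

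For $t\le1$ we have $D_t=tD_1$, so $\rho(t)\to\infty$ as $t\to0$. For $t\ge n+1$ we have $D_t=tD_n$, so $\rho(t)\to0$ as $t\to\infty$. By the intermediate value theorem, $\rho(t)=3R$ for some $t$. ∎

The rest adapts the argument of Smith and Wormald [9], in the random-radius form with an annulus volume count given by Har-Peled [6]. We cut along several spheres at once, which gives balance $1/2$ without iteration.

*Proof of Theorem A.* If $n\le c$, take $X=V(G)$. Otherwise put $R=(n/c)^{1/d}>1$ and take $D$ from Lemma 4. All distances, balls and spheres below refer to the $D$-norm. Let $B$ be a ball of radius $3R$ containing at least $n/2$ of the bodies.

Choose a maximal set $Z\subseteq B$ of points at pairwise distances greater than $R$. The balls of radius $R/2$ about these points are disjoint and lie in a ball of radius $7R/2$, so $|Z|\le7^d$. By maximality, the balls of radius $R$ about these points cover $B$.

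Choose $r$ uniformly at random from $[R,2R]$. For $z\in Z$, let $S_z$ be the sphere of radius $r$ about $z$. Let $X$ consist of the vertices whose bodies meet at least one of these spheres.

*Balance.* The union of the bodies of a component of $G-X$ is connected and avoids every $S_z$. If it lies inside some $S_z$, then the component has fewer than $n/2$ vertices, because $r<3R$. Otherwise it lies outside every $S_z$, and so is disjoint from $B$. The component then has at most $n/2$ vertices, by the choice of $B$.

*Size.* Fix $z\in Z$. The distances from $z$ to the points of a $D$-small body lie in an interval of length $1/\varepsilon$. So such a body meets $S_z$ with probability at most $1/(\varepsilon R)$.

Every point of $S_z+D$ is at distance between $r-1$ and $r+1$ from $z$. By Lemma 3, the number of $D$-large bodies meeting $S_z$ is therefore at most
$$c\,\varepsilon^{-d}\big((r+1)^d-(r-1)^d\big)\le 2dc\,\varepsilon^{-d}(3R)^{d-1}.$$

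Every body is $D$-small or $D$-large, and $n/R=cR^{d-1}=c^{1/d}n^{1-1/d}$. Hence
$$\mathbb E|X|\le7^d\left(\frac n{\varepsilon R}+2dc\,\varepsilon^{-d}(3R)^{d-1}\right)\le d\,(21/\varepsilon)^d\,c^{1/d}n^{1-1/d}.$$
Some choice of $r$ gives a set $X$ of at most this size. ∎

## 5. Sharpness

The standard grid example shows that Theorem A is optimal up to a factor depending on $d$ and $s$. Divide $[0,m]^d$ into $m^d$ closed unit cubes, called cells, and take $q$ copies of each. This family is $(c,\sqsubseteq_1)$-tame with $c=2^dq$, and it has $n=qm^d$ members.

Choose two vertices $u,v$ independently and uniformly. Move from the cell of $u$ to the cell of $v$ by correcting coordinates $1,\dots,d$ in turn. Choose a uniformly random copy of each intermediate cell. This gives a path from $u$ to $v$.

A fixed cell lies on any one of the $d$ legs of the route with probability at most $m^{1-d}$, since this prescribes $d-1$ independent coordinates. Given the route, a fixed copy of that cell is used with probability at most $2/q$. So each vertex lies on the path with probability at most $2d/(qm^{d-1})$.

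If $X$ is a balanced separator, then $u$ and $v$ lie in the same component of $G-X$ with probability at most $2/3$. The path therefore meets $X$ with probability at least $1/3$, and
$$|X|\ge\frac{qm^{d-1}}{6d}=\frac{c^{1/d}n^{1-1/d}}{12d}.$$
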